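\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rev}{\mathit{rev}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A Short Proof of Revenue Loss in Shrinking Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dobzinski and Uziely proved that a single-item auction with correlated values
can lose almost a $\frac{1}{e+1}$ fraction of its optimal revenue when one
bidder leaves, even if that bidder's value is a constant that lies below all
the other values. We give a short, self-contained proof of this theorem. The
payment of every remaining bidder is charged to his chance of winning at one
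common random profile, and these chances sum to at most $1$.

The same argument, applied to a symmetric version of the market, shows that the
known guarantee $\frac{e^{1-1/k}}{e^{1-1/k}+1}$ of the $k$-lookahead auction is
tight for every $k\geq 2$. Dobzinski and Uziely left this open for $k\geq 3$.
\end{abstract}

\section{Introduction}

How valuable is the least valuable customer? A seller has one item and faces $n$
bidders whose values have a known joint distribution. One of them is
\emph{weak}: his value never varies, and every other bidder always values the
item more. Such a bidder reveals nothing about his competitors and never outbids
them. Nevertheless, Dobzinski and Uziely \cite{DU} discovered that more than a
quarter of the optimal revenue may depend on his presence, however large the
market is.

\vspace{0.1in}\noindent\textbf{Theorem \cite{DU} (informal):} For every
$n\geq 3$ there are markets with $n$ bidders in which:
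\begin{itemize}
\item Bidder $n$ is weak.
\item Once bidder $n$ leaves, the best dominant strategy, ex-post individually
rational mechanism earns at most $\frac{e}{e+1}+\delta$ times what could be
earned before. Here $\delta>0$ is arbitrarily small.
\end{itemize}

The difficulty is to bound the revenue of \emph{all} mechanisms for the smaller
market. The proof in \cite{DU} does so by finding an optimal one. It uses a
distribution with infinite support, brings an arbitrary mechanism into a normal
form, and then repairs it one minimal profile at a time. There may be infinitely
many repairs, and each must preserve feasibility and monotonicity without losing
revenue.

Our proof never modifies the mechanism. We use a distribution with finite
support, and couple the profile of values $v$ with a second profile $v^*$ so
that, for a constant $z$, every mechanism and every bidder $i$ satisfy
\[
\E[\text{payment of $i$ at $v$}]\;\leq\; z\cdot\Pr[\text{$i$ wins at $v^*$}]+o(1).
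\]
There is only one item, so the revenue is at most $z+o(1)$. The inequality comes
from a one-line observation: in our construction, the maximum of two independent
indices is uniformly distributed.

We bound randomized mechanisms in the smaller market and use a deterministic one
in the larger market. Hence, as in \cite{DU}, the result holds for both classes.

\subsection*{Connection to Previous Work}

The question comes from the study of lookahead auctions. The $k$-lookahead
auction is the best mechanism among those that may sell only to one of the $k$
highest bidders. Ronen \cite{Ronen} proved that $k=1$ already secures half of
the optimal revenue. Dobzinski, Fu, and Kleinberg \cite{DFK} obtained the
fraction $\frac{2k-1}{3k-1}$. Chen, Hu, Lu, and Wang \cite{CHLW} proved that on
every distribution the $k$-lookahead auction earns at least
\[
\rho_k=\frac{e^{1-1/k}}{e^{1-1/k}+1}
\]
times the optimal revenue, and that $\rho_2$ cannot be improved. The theorem of
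\cite{DU} shows that the limit $\frac{e}{e+1}$ of $\rho_k$ cannot be improved
either. Later papers quote that theorem \cite{DS,FGTW}, and we know of no other
proof of it. The exact ratio for a fixed $k\geq 3$ is posed as an open question
in \cite{DU}. In Section~\ref{sec:exact} we show that it is $\rho_k$.

We owe the design of the market to \cite{DU}. In particular, the following ideas
are theirs: bidder $1$ has a truncated equal revenue distribution; the
truncation point is encoded by a sum, modulo $d$, of small perturbations of the
other values; and the weak bidder buys when bidder $1$ declines. Our values
$t_j$ are theirs up to rounding and reindexing. Their proof also contains our
estimate for bidder $1$, and the remark that slightly raising any other value
leads to a profile in which bidder $1$ is at his truncation point. What is new
is the description of the distribution through a maximum, and the coupling that
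replaces the transformations of the mechanism. The symmetric market of
Section~\ref{sec:exact} is suggested by the analyses in \cite{DFK,CHLW}, which
single out one of the top $k$ bidders at random.

\section{Preliminaries}

Write $[d]=\{1,\ldots,d\}$. A \emph{mechanism} assigns to every profile $v$ of
non-negative values, whether or not it is in the support of the distribution,
winning probabilities $x_i(v)\geq 0$ with $\sum_i x_i(v)\leq 1$ and expected
payments $p_i(v)\geq 0$. Throughout, mechanisms are required to be \emph{ex-post
individually rational} (IR) and \emph{truthful in expectation}. That is, for all
$i$, $v$ and $v_i'$,
\[
p_i(v)\leq v_i\,x_i(v)
\qquad\text{and}\qquad
v_i\,x_i(v)-p_i(v)\geq v_i\,x_i(v_i',v_{-i})-p_i(v_i',v_{-i}).
\]
Adding the truthfulness constraints of $v_i$ and $v_i'$ shows that $x_i$ is
\emph{monotone}, i.e., nondecreasing in $v_i$. For a distribution $\mathcal D$
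over profiles, $\rev(\mathcal D)$ is the supremum of
$\E_{v\sim\mathcal D}[\sum_i p_i(v)]$ over all mechanisms.

We need one standard fact about a single bidder, which goes back to Myerson
\cite{Myerson}.

\begin{proposition}\label{prop:single}
Fix a mechanism, a bidder $i$, and $v_{-i}$. Let $v_i$ be random, with possible
values $a_1<\dots<a_r$. If $a_s\Pr[v_i\geq a_s]\leq R$ for every $s$, then
$\E[p_i(v)]\leq R\cdot x_i(a_r,v_{-i})$.
\end{proposition}

\begin{proof}
Let $x^s$ and $p^s$ be the winning probability and payment of bidder $i$ at
$a_s$, and let $x^0=p^0=0$. Then $p^s-p^{s-1}\leq a_s(x^s-x^{s-1})$, by IR for
$s=1$ and by truthfulness for $s>1$. Since $x^s\geq x^{s-1}$,
\[
\E[p_i(v)]=\sum_{s=1}^r\Pr[v_i\geq a_s]\,(p^s-p^{s-1})
\leq\sum_{s=1}^r R\,(x^s-x^{s-1})=R\,x^r.\qedhere
\]
\end{proof}

\section{A Market That Loses $\frac{1}{e+1}$ of Its Revenue}\label{sec:main}

Bidder $n$ is \emph{weak} in a distribution $\cH_n$ over $n$ values if, on the
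support of $\cH_n$, the value $v_n$ is constant and strictly smaller than each
of $v_1,\ldots,v_{n-1}$. The distribution \emph{after shrinkage}, $\cH_{n-1}$,
is the marginal distribution of $(v_1,\ldots,v_{n-1})$.

\begin{theorem}[\cite{DU}]\label{thm:main}
Let $n\geq 3$ and $\delta>0$. There is a distribution $\cH_n$ in which bidder
$n$ is weak and
\[
\frac{\rev(\cH_{n-1})}{\rev(\cH_n)}<\frac{e}{e+1}+\delta.
\]
\end{theorem}

The bidders will play the following roles:
\begin{itemize}
\item Bidder $1$ has an equal revenue distribution with revenue $z$, truncated
at a random cap.
\item Bidders $2,\ldots,n-1$ have values just above $1$, which together
determine the cap.
\item Bidder $n$ has value $1$.
\end{itemize}
The seller can earn $z$ by asking bidder $1$ to pay the cap, and she can sell to
bidder $n$ whenever this offer is declined. A sale to one of the bidders
$2,\ldots,n-1$ is different. Such a bidder must still win after a small increase
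of his bid, and a suitable increase lowers the cap to $v_1$. So the item is
taken from bidder $1$ at a profile where he would have paid the cap. The
probabilities are chosen so that this loss offsets the gain.

\subsection{The Distribution}\label{sec:dist}

The parameters are integers $1\leq m<d$. Define
\[
z=\frac{d}{d-m},\qquad t_j=\frac{j}{j-m}\quad(m<j\leq d),\qquad
t_1=\dots=t_m=t_{m+1}.
\]
Thus $t_{m+1}>\dots>t_d=z>1+\frac1d$. Draw independently:
\begin{itemize}
\item A uniformly random vector $X=(X_2,\ldots,X_{n-1})\in[d^2]^{n-2}$.
\item An index $J\in\{m+1,\ldots,d\}$ with
$\Pr[J\leq j]=z/t_j=z\,(1-\frac mj)$.
\end{itemize}
The last expression increases from $0$ at $j=m$ to $1$ at $j=d$, so $J$ is well
defined. The \emph{level} of a vector is the element of $[d]$ that is congruent
to the sum of its coordinates modulo $d$. Let $L$ be the level of $X$, which is
uniform on $[d]$, and let $K=\max(J,L)$. The distribution $\cH_n$ is given by
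\[
v_1=t_K,\qquad v_i=1+\frac{X_i}{d^3}\quad(2\leq i\leq n-1),\qquad v_n=1.
\]
Bidder $n$ is weak. We call $t_L$ the \emph{cap}.

\begin{lemma}\label{lem:facts}
Let $S=\sum_{j=m+2}^d\frac1j$. Then:
\begin{enumerate}
\item $K$ is uniform on $\{m+1,\ldots,d\}$.
\item Given $X$, the largest possible value of $v_1$ is $t_L$, and every
possible value $a$ satisfies $a\Pr[v_1\geq a\mid X]=z$.
\item $\Pr[v_1<t_L]=\frac{zm}{d}\,S$.
\end{enumerate}
\end{lemma}

\begin{proof}\
\begin{enumerate}
\item For $m<j\leq d$ we have
$\Pr[K\leq j]=z\,\frac{j-m}{j}\cdot\frac jd=\frac{j-m}{d-m}$.
\item The possible values are the $t_j$ with $\max(L,m+1)\leq j\leq d$. For each
of them, $v_1\geq t_j$ exactly when $J\leq j$, which has probability $z/t_j$.
\item The event is $J>\max(L,m+1)$. Its probability is
$\sum_{j=m+2}^d\frac{zm}{j(j-1)}\cdot\frac{j-1}{d}$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

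Let $v=(v_1,\ldots,v_{n-1})$ be drawn as above, and let
\[
v^*=(t_L,v_2,\ldots,v_{n-1})
\]
be the profile in which the value of bidder $1$ is raised to the cap. The next
lemma is proved in Subsection~\ref{sec:charge}.

\begin{lemma}\label{lem:charge}
In any mechanism for $n-1$ bidders, each bidder $i$ satisfies
\[
\E[p_i(v)]\leq z\,\E[x_i(v^*)]+\frac2d.
\]
\end{lemma}

Summing over the bidders and using $\sum_i x_i(v^*)\leq 1$ bounds the revenue of
the smaller market.

\begin{corollary}\label{cor:small}
$\rev(\cH_{n-1})\leq z+\frac{2n}{d}$.
\end{corollary}

For the larger market one mechanism suffices.

\begin{lemma}\label{lem:large}
$\rev(\cH_n)\geq z\left(1+\frac md\,S\right)$.
\end{lemma}

\begin{proof}
Read $L$ from the bids of bidders $2,\ldots,n-1$, taking $L=1$ if they are not
of the prescribed form. Offer the item to bidder $1$ at price $t_L$. If he
declines, offer it to bidder $n$ at price $1$. No bidder's offer depends on his
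own bid, so the mechanism is truthful and IR. By Lemma~\ref{lem:facts}, bidder
$1$ pays $z$ in expectation and bidder $n$ pays $\frac{zm}{d}S$.
\end{proof}

Now take $m=\lfloor d/e\rfloor$ and let $d\to\infty$. Then
$\frac md\to\frac1e$ and $S=\ln\frac dm+o(1)\to1$. Since $z\geq 1$,
\[
\frac{\rev(\cH_{n-1})}{\rev(\cH_n)}\leq\frac{1+\frac{2n}{d}}{1+\frac md S}
\longrightarrow\frac{1}{1+\frac1e}=\frac{e}{e+1},
\]
and Theorem~\ref{thm:main} follows by choosing $d$ large enough.

\subsection{Proof of Lemma~\ref{lem:charge}}\label{sec:charge}

For $i=1$, condition on $X$. Proposition~\ref{prop:single} and part 2 of
Lemma~\ref{lem:facts} give $\E[p_1(v)\mid X]\leq z\,x_1(v^*)$, and we average
over $X$.

Let $i\geq 2$. Obtain $X'$ from $X$ by adding $K-L$ to the coordinate $X_i$,
cyclically in $[d^2]$. Let $v'$ be the profile in which bidder $1$ still has
value $t_K$ and the other values are given by $X'$. Since $0\leq K-L<d$, the
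addition wraps around with probability at most $\frac1d$. When it does not, $v'$
is obtained from $v$ by weakly raising $v_i$, so $x_i(v)\leq x_i(v')$ by
monotonicity. Together with IR and $v_i\leq1+\frac1d$, this gives
\[
\E[p_i(v)]\leq\E[x_i(v)]+\frac1d\leq\E[x_i(v')]+\frac2d.
\]

It remains to identify the distribution of $v'$. Given $J$ and $L$, the vector
$X$ is uniform among the vectors of level $L$. Because $d$ divides $d^2$, the
cyclic shift maps these bijectively onto the vectors of level $K$. Hence, by
part 1 of Lemma~\ref{lem:facts}, the pair $(K,X')$ consists of a uniform element
of $\{m+1,\ldots,d\}$ and a uniform vector of that level. This is also the
distribution of $(L,X)$ conditioned on $L>m$. Therefore $v'$ is distributed as
$v^*$ conditioned on $L>m$, an event of probability $1/z$. As $x_i\geq 0$,
\[
\E[x_i(v')]=\E[x_i(v^*)\mid L>m]\leq z\,\E[x_i(v^*)].
\]
This proves the lemma, and completes the proof of Theorem~\ref{thm:main}.\qed

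\section{A Market with the Largest Possible Loss for Each $n$}\label{sec:exact}

This section is not needed for Theorem~\ref{thm:main}. It strengthens the
theorem by letting every remaining bidder play the role of bidder $1$.

\begin{theorem}\label{thm:exact}
Let $k\geq2$, $n=k+1$ and $\delta>0$. There is a distribution $\cF^+$ over $n$
values in which bidder $n$ is weak, such that its distribution after shrinkage
$\cF$ satisfies
\[
\frac{\rev(\cF)}{\rev(\cF^+)}<\rho_k+\delta.
\]
\end{theorem}

On $\cF^+$ the $k$-lookahead auction collects nothing from bidder $n$. Fixing
his bid at its constant value turns the auction into a mechanism for $\cF$ with
the same revenue, which is therefore at most $\rev(\cF)$. Combined with the
guarantee of \cite{CHLW}, the theorem thus shows that the worst-case ratio of
the $k$-lookahead auction is exactly $\rho_k$.

\subsection{The Distribution}

Keep the notation of Subsection~\ref{sec:dist}, and let
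$G=\{1+y/d^3: y\in[d^2]\}$. Every element of $G$ is at most $1+\frac1d<z$.
Define distributions over $k$ values:
\begin{itemize}
\item For $i\in[k]$, $\cF_i$ is $\cH_{n-1}$ with the roles of bidders $1$ and
$i$ exchanged.
\item In $\cF_0$ all $k$ values are independent and uniform on $G$.
\end{itemize}
Let $W=k+z-1$ and
\[
\cF=\frac{1}{W}\bigl(\cF_1+\dots+\cF_k+(z-1)\cF_0\bigr).
\]
We obtain $\cF^+$ by adding bidder $n$ with value $1$. He is weak.

\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{lemma}\label{lem:small2}
$W\cdot\rev(\cF)\leq kz\left(1+\frac{2n}{d}\right)$.
\end{lemma}

\begin{proof}
Fix a mechanism for $k$ bidders, and write $\E_i$ for expectation under $\cF_i$.
The vector $v_{-1}$ has the same distribution under $\cF_1$ and $\cF_0$.
Condition on it, and mix the two conditional distributions of $v_1$ with weights
$\frac1z$ and $\frac{z-1}{z}$, respectively. The largest possible value in the
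mixture is $t_L$. For a possible value $a$, the product $a\Pr[v_1\geq a]$ is at
most $1+\frac1d$ if $a\in G$, and otherwise equals $1$ by part 2 of
Lemma~\ref{lem:facts}. So Proposition~\ref{prop:single} gives
\[
\E_1[p_1]+(z-1)\E_0[p_1]\leq z\left(1+\tfrac1d\right)\E[x_1(v^*)].
\]
Adding Lemma~\ref{lem:charge} for bidders $2,\ldots,k$, and using
$\sum_jx_j(v^*)\leq1$, we get
\[
\E_1\Bigl[\sum_jp_j\Bigr]+(z-1)\E_0[p_1]
\leq z\left(1+\tfrac1d\right)+\tfrac{2k}{d}\leq z\left(1+\tfrac{2n}{d}\right).
\]
Relabeling the bidders gives the same bound on
$\E_i[\sum_jp_j]+(z-1)\E_0[p_i]$ for each $i\in[k]$. These $k$ quantities add up
to $W$ times the revenue of the mechanism on $\cF$.
\end{proof}

\begin{lemma}\label{lem:large2}
$W\cdot\rev(\cF^+)\geq kz\left(1+\frac md\left(S+\frac1k\right)\right)$.
\end{lemma}

\begin{proof}
Bidder $i\in[k]$ receives an offer if the other $k-1$ bidders in $[k]$ all bid
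in $G$, and his price is the cap that their bids encode. A bidder who accepts
has a bid of at least $z$, which is outside $G$, so nobody else in $[k]$ has an
offer. If no bidder in $[k]$ buys, bidder $n$ is offered the price $1$. This
mechanism is feasible, truthful and IR. On each of $\cF_1,\ldots,\cF_k$ it
behaves like the mechanism of Lemma~\ref{lem:large} and earns $z(1+\frac mdS)$.
On $\cF_0$ it always sells to bidder $n$ and earns $1$. The weight of $\cF_0$ is
$z-1=\frac{zm}{d}$, and the bound follows.
\end{proof}

Finally, let $c=e^{1/k-1}$, take $m=\lfloor cd\rfloor$, and let $d\to\infty$.
Then $\frac md\to c$ and $S\to\ln\frac1c=1-\frac1k$. By Lemmas~\ref{lem:small2}
and~\ref{lem:large2},
\[
\frac{\rev(\cF)}{\rev(\cF^+)}
\leq\frac{1+\frac{2n}{d}}{1+\frac md\left(S+\frac1k\right)}
\longrightarrow\frac{1}{1+c}=\rho_k.
\]
This proves Theorem~\ref{thm:exact}.\qed

\end{document}
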